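\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\newcommand{\cl}[1]{\overline{#1}^{\,n}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Hyp}{\mathcal{B}}

\title[Structure coefficients of double-class algebras]{A direct proof of Tout's formula for the structure coefficients of double-class algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G_n,K_n)_n$ be an increasing sequence of groups, each with a finite subgroup. Tout gave a formula for the structure coefficients of the associated double-class algebras, from which several polynomiality theorems follow. His proof goes through an auxiliary algebra of partial elements.

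We obtain the same exact formula by counting a single subset of $K_n$. The argument takes less than a page and uses only the orbit-stabiliser theorem. It also shows that one hypothesis of the framework can be dropped altogether.
\end{abstract}

\maketitle

\section{Introduction}

The product of two double-classes of a finite subgroup is a linear combination of double-classes. For many natural sequences of groups, the coefficients of this combination, suitably normalised, are polynomials in the index $n$. This paper gives a short proof of a general formula behind this behaviour.

\subsection{Background}

The first polynomiality theorem is due to Farahat and Higman \cite{FH} and concerns the center of the algebra of the symmetric group $\Sym_n$. Their method is to count orbits of pairs of permutations. Aker and Can \cite{AC} adapted it to the pair $(\Sym_{2n},\Hyp_n)$, where $\Hyp_n$ is the hyperoctahedral group. \"Ozden \cite{Oz} extended it to $(\Sym_{dn},\Sym_d\wr\Sym_n)$, by writing the structure coefficients as sums of quotients of orders of centralisers.

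A second method, that of Ivanov and Kerov \cite{IK}, lifts the product to an algebra of partial permutations. M\'eliot \cite{Me} followed it for $GL_n(\mathbb F_q)$, and Tout \cite{T14} for $(\Sym_{2n},\Hyp_n)$.

In \cite[Theorem 2.1]{T}, see also \cite[Chapter 4]{Tth}, Tout gave an exact formula for all sequences of pairs which satisfy six hypotheses, called H.0 to H.5. His proof is the only one we know. It defines partial elements and a weighted product on them, finds the invariants of an action of $K_n\times K_n$, and multiplies these invariants with the help of a second group action. The result is then carried to the group algebra by a map which has to be proved multiplicative.

\subsection{Our results}

We prove Tout's formula (Theorem \ref{main}) without any of these constructions. Up to an explicit factor, the coefficient of $K_nx_3K_n$ in the product of $K_nx_1K_n$ and $K_nx_2K_n$ is the size of the set
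$$S=\{h\in K_n : x_1hx_2\in K_nx_3K_n\}.$$
This set is stable under multiplication by one subgroup on the left and by another on the right. Adding up the sizes of the orbits gives the formula, term by term. Hypotheses H.0 and H.3 play no part. The polynomial form of the formula (Theorem \ref{poly}) then follows by monotonicity, again without H.0.

The ingredients are classical. The reduction to $S$ is the convolution rule of a double coset hypergroup \cite{Je}. Its finite form, and the stability of $S$ on each side, can be found in May's paper \cite[Section 2 and Lemma 3.1]{May}. The closest argument is that of Neretin \cite{Ne}, who reduces the middle factor $h$ modulo a subgroup commuting with the outer factors, in order to find where a convolution concentrates as $n\to\infty$. The same commutation occurs in \cite[Proposition 3.5]{T}. Our contribution is to show that these facts already give the whole of Tout's theorem.

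The printed statement in \cite{T} contains a few slips, and is false if read literally. We state the theorem in the form in which it is derived and applied there. Section \ref{printed} lists the differences and the reason for each.

\subsection{Further work}

In our proof, H.5 serves only to give the order of a stabiliser, and H.4 only to bound the range of a sum. The same count is therefore available whenever these stabilisers can be computed in another way. It would be interesting to carry it out for the finite classical groups, whose centers are treated in \cite{Me} and \cite{KR}.

\section{General framework: Definitions and main theorem}

\subsection{Hypotheses and definitions}

Let $G_0\subseteq G_1\subseteq\cdots$ be groups, with finite subgroups $K_n\subseteq G_n$ such that $K_n\subseteq K_{n+1}$. For $x\in G_n$, write $\cl{x}=K_nxK_n$ for its \emph{double-class}, and let $\mathrm k(\cl{x})$ be the least $k$ such that $\cl{x}$ meets $G_k$. Given $x_1,x_2,x_3\in G_n$, the \emph{structure coefficient} $c_{1,2}^3(n)$ is the coefficient of any one element of $\cl{x_3}$ in
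$$\Big(\sum_{u\in\cl{x_1}}u\Big)\Big(\sum_{v\in\cl{x_2}}v\Big).$$
For all $k\le n$, we fix a subgroup $K_n^k$ of $K_n$.

\begin{definition}
Let $k_1,k_2\le n$ and $h\in K_n$. We denote by $m(h)=m_{k_1,k_2}(h)$ the least $m$ such that $K_n^{k_1}hK_n^{k_2}$ meets $K_m$. The element $h$ is \emph{$(k_1,k_2)$-minimal} if $h\in K_{m(h)}$. The \emph{level} of $h$ is
$$\ell(h)=\max\big(k_1,k_2,m(h)\big).$$
\end{definition}

Both $m(h)$ and $\ell(h)$ depend only on the set $K_n^{k_1}hK_n^{k_2}$. The minimal elements of this set form its non-empty subset $K_n^{k_1}hK_n^{k_2}\cap K_{m(h)}$.

The hypotheses, for all $k,k_1,k_2\le n$, are as follows.
\begin{enumerate}
\item[H.0] $K_{n+1}xK_{n+1}\cap G_n=K_nxK_n$ for $x\in G_n$.
\item[H.1] $K_n^k\cong K_{n-k}$.
\item[H.2] Every element of $K_n^k$ commutes with every element of $G_k$.
\item[H.3] $K_{n+1}^k\cap K_n=K_n^k$.
\item[H.4] $m_{k_1,k_2}(h)\le k_1+k_2$ for $h\in K_n$.
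\item[H.5] $h^{-1}K_n^{k_1}h\cap K_n^{k_2}=K_n^{\ell(h)}$ for every $(k_1,k_2)$-minimal $h\in K_n$.
\end{enumerate}
Hypothesis H.0 is listed only for comparison with \cite{T}.

\subsection{Main theorems}

\begin{theorem}[{\cite[Theorem 2.1]{T}}]\label{main}
Assume H.1, H.2, H.4 and H.5. Let $\cl{x_1},\cl{x_2},\cl{x_3}$ be any three double-classes in $G_n$. Put $k_i=\mathrm k(\cl{x_i})$, and take the representatives $x_1$ in $G_{k_1}$ and $x_2$ in $G_{k_2}$. Then
\begin{equation}\label{formula}
c_{1,2}^3(n)=\frac{|\cl{x_1}|\,|\cl{x_2}|\,|K_{n-k_1}|\,|K_{n-k_2}|}{|K_n|\,|\cl{x_3}|}
\sum_{(k,x)}\frac{1}{|K_{n-k}|\,|K_n^{k_1}XK_n^{k_2}\cap K_{m(X)}|},
\end{equation}
where $X=x_1^{-1}xx_2^{-1}$ and the sum runs over the pairs $(k,x)$ such that
\begin{equation}\label{index}
\begin{gathered}
\max(k_1,k_2,k_3)\le k\le\min(k_1+k_2,n),\qquad x\in G_k,\qquad \cl{x}=\cl{x_3},\\
X\in K_k\text{ and $X$ is $(k_1,k_2)$-minimal of level $k$.}
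\end{gathered}
\end{equation}
\end{theorem}

The proof is given in Section \ref{proof}. For questions of polynomiality, the following consequence is enough.

\begin{theorem}[{\cite[Theorem 2.2]{T}}]\label{poly}
Assume H.1 to H.5, and let $x_1,x_2,x_3\in G_{n_1}$. The integers $k_i=\mathrm k(\cl{x_i})$ are constant for large $n$. There are non-negative rational numbers $a(k)$, independent of $n$, such that for all large $n$,
\begin{equation}\label{polyform}
c_{1,2}^3(n)=\frac{|\cl{x_1}|\,|\cl{x_2}|\,|K_{n-k_1}|\,|K_{n-k_2}|}{|K_n|\,|\cl{x_3}|}
\sum_{k=\max(k_1,k_2,k_3)}^{k_1+k_2}\frac{a(k)}{|K_{n-k}|}.
\end{equation}
\end{theorem}

\begin{proof}
The sets $\cl{x_i}$ grow with $n$, so the integers $\mathrm k(\cl{x_i})$ are non-increasing and hence eventually constant. For large $n$ we may thus use fixed representatives $x_1\in G_{k_1}$ and $x_2\in G_{k_2}$. Let $N=k_1+k_2$ and $n\ge N$. Grouping the terms of \eqref{formula} by $k$ gives \eqref{polyform}, with numbers $a(k)$ which depend on $n$ only through the sets
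$$\cl{x_3}\cap x_1K_Nx_2\qquad\text{and}\qquad K_n^{k_1}hK_n^{k_2}\cap K_N\quad(h\in K_N).$$
These are finitely many subsets of fixed finite sets. They grow with $n$, since $K_n^k\subseteq K_{n+1}^k$ by H.3. So they are eventually constant.
\end{proof}

\subsection{Comparison with the printed statement}\label{printed}

Nothing in this subsection is used in the proofs. Our wording differs from the arXiv text of \cite{T} in four places, and each time we follow what the argument of that paper uses. The examples involving $\Sym_n$ refer to the subgroups of Section \ref{wreath}.

\smallskip
(1) \emph{The index $k$.} The words ``of level $k$'' are missing from the printed sum. This value of $k$ is the one prescribed in \cite[Definition 3.2]{T} and used in \cite[Example 5.1]{T}. Without it, one $x$ can be counted several times. For instance, let $G_0$ and all the $K_n$ be trivial, and let $G_n=\{1,s\}$ for $n\ge1$. For $n=2$, $x_1=x_2=s$ and $x_3=1$, the formula would give $2$ instead of $1$.

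\smallskip
(2) \emph{The representatives.} The function $\mathrm k$ is defined in \cite{T} only for subsets of $\bigcup_nK_n$, and must be read with $G_k$ when it is applied to $\cl{x}$. The choice $x_i\in G_{k_i}$ for $i=1,2$ is assumed in \cite[Proposition 3.4]{T}, from which the theorem is deduced. It puts no restriction on the double-classes.

\smallskip
(3) \emph{Hypothesis H.5.} It is printed as $hK_n^{k_1}h^{-1}\cap K_n^{k_2}=K_n^{m(h)}$, whereas the proof of \cite[Proposition 3.4]{T} applies it as we state it. The printed version fails for $\Sym_n$ with $n\ge4$ in two ways. The element $h=1$ with $k_1=k_2=2$ shows that $\ell(h)$ is needed. The element $h=(1\,2\,3)$ with $(k_1,k_2)=(1,2)$ shows that the conjugation must be reversed.

\smallskip
(4) \emph{Hypothesis H.2.} It is printed with $K_k$ in place of $G_k$, but is applied to $G_k$ in the proof of \cite[Proposition 3.5]{T}. The weaker form does not suffice. Take $K_n=\Sym_n$ and $G_n=\mathbb F_2[\Sym_n]\rtimes\Sym_n$, so that double-classes correspond to subsets of $\Sym_n$ up to left translation. All the other hypotheses hold. The class of $\{1,(1\,2\,3)\}$ occurs in the square of the class of $\{1\}$, although $k_3=3>k_1+k_2$ makes the sum empty.

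\smallskip
These changes lose no case. The sequences which satisfy the hypotheses exactly as printed are degenerate, and the last remark of Section \ref{proof} proves \eqref{formula} for them too.

\section{Proof of the main theorem}\label{proof}

Write $K=K_n$, $A=K_n^{k_1}$ and $B=K_n^{k_2}$. We count in two ways the set
$$S=\{h\in K : x_1hx_2\in\cl{x_3}\}.$$

\emph{First count.} Exactly $c_{1,2}^3(n)\,|\cl{x_3}|$ pairs $(u,v)\in\cl{x_1}\times\cl{x_2}$ have their product in $\cl{x_3}$. A double-class is an orbit of $K\times K$. So if $p,q,r,s$ are independent uniform elements of $K$, then $(u,v)=(px_1q,\,rx_2s)$ is uniform in $\cl{x_1}\times\cl{x_2}$. We have $uv\in\cl{x_3}$ if and only if $qr\in S$, and $qr$ is uniform in $K$. Hence
\begin{equation}\label{first}
\frac{c_{1,2}^3(n)\,|\cl{x_3}|}{|\cl{x_1}|\,|\cl{x_2}|}=\frac{|S|}{|K|}.
\end{equation}

\emph{Second count.} By H.2, we have $x_1(ahb)x_2=a(x_1hx_2)b$ for $a\in A$ and $b\in B$. Thus $S$ is a disjoint union of sets $AhB$. For minimal $h$, hypotheses H.1 and H.5 give
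$$|AhB|=\frac{|A|\,|B|}{|h^{-1}Ah\cap B|}=\frac{|K_{n-k_1}|\,|K_{n-k_2}|}{|K_{n-\ell(h)}|}.$$
Sharing this number equally among the $|AhB\cap K_{m(h)}|$ minimal elements of $AhB$, we get
\begin{equation}\label{second}
|S|=\sum_{\substack{h\in S\\ h\text{ minimal}}}\frac{|K_{n-k_1}|\,|K_{n-k_2}|}{|K_{n-\ell(h)}|\,|AhB\cap K_{m(h)}|}.
\end{equation}

\emph{Conclusion.} For a minimal $h\in S$, put $k=\ell(h)$ and $x=x_1hx_2$. Then $h\in K_k$ and $k_1,k_2\le k\le n$, while $k\le k_1+k_2$ by H.4. Also $x\in G_k\cap\cl{x_3}$, so $k\ge k_3$. Therefore $(k,x)$ satisfies \eqref{index}, with $X=h$. Conversely, a pair satisfying \eqref{index} comes from exactly one minimal element of $S$, namely $h=X$. Substituting \eqref{second} into \eqref{first} now gives \eqref{formula}. \qed

\begin{remark}
The second count identifies the numbers in Theorem \ref{poly}: $a(k)$ is the number of sets $AhB$ of level $k$ contained in $S$. In particular, it is an integer.
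\end{remark}

\begin{remark}
Suppose that the hypotheses hold exactly as printed in \cite{T}. The printed H.5, with $h=1$ and $k_1=k_2=n$, reads $K_n^n=K_n^{\varepsilon}$, where $\varepsilon\in\{0,1\}$ is the least index allowed in the definition of $m$. By H.1, $|K_0|=|K_{n-\varepsilon}|$ for every $n\ge1$, so all the groups $K_n$ and $K_n^k$ coincide. Then every $h$ is minimal and every term of \eqref{second} equals $1$. So \eqref{second} holds trivially, and the rest of the proof, which uses neither H.2 nor H.5, again gives \eqref{formula}.
\end{remark}

\section{Applications and results of polynomiality}

We check that the hypotheses, as stated above, hold for the families considered in \cite{T}, and we recall how polynomiality follows.

\subsection{The hypotheses for symmetric and hyperoctahedral groups}\label{wreath}

Write $[n]=\{1,\dots,n\}$ and compose permutations from right to left. Let $\Gamma$ be a subgroup of $\Sym_d$. The group $K_n=\Gamma\wr\Sym_n$ acts on $\Omega_n=[d]\times[n]$ and permutes the $n$ blocks $[d]\times\{i\}$. Let $K_n^k$ be the pointwise stabiliser of $\Omega_k$. The cases $\Gamma=\Sym_1$ and $\Gamma=\Sym_2$ give $\Sym_n$ and $\Hyp_n$.

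\begin{lemma}[{compare \cite[Sections 5.1 and 5.2]{T}}]
These groups satisfy H.1, H.3, H.4 and H.5.
\end{lemma}

\begin{proof}
H.1 and H.3 are clear. The group $h^{-1}K_n^{k_1}h\cap K_n^{k_2}$ is the pointwise stabiliser of $U(h)=h^{-1}(\Omega_{k_1})\cup\Omega_{k_2}$. This set consists of $r$ blocks, where $\max(k_1,k_2)\le r\le k_1+k_2$. Since $U(hb)=b^{-1}U(h)$ for $b\in K_n^{k_2}$, we can choose such a $b$ with $U(hb)=\Omega_r$. Then $hb$ maps $\Omega_n\setminus\Omega_r$ into $\Omega_n\setminus\Omega_{k_1}$, so it agrees on $\Omega_n\setminus\Omega_r$ with some $a\in K_n^{k_1}$. Thus $a^{-1}hb\in K_r$ and $\ell(h)\le r$, which gives H.4. If $h$ is minimal, then $U(h)\subseteq\Omega_{\ell(h)}$. As $\ell(h)\le r$, this inclusion is an equality, which gives H.5.
\end{proof}

Permutations with disjoint supports commute. So H.2 holds for $K_n\subseteq\Sym_{dn}$ and for $\diag(K_n)\subseteq K_n\times K_n$. It also holds for $\diag(\Sym_n)\subseteq\Sym_{n+1}\times\Sym_n$, where $\Sym_{n+1}$ acts on $\{0,1,\dots,n\}$. Up to isomorphism and a shift of the index, these pairs include the four applications in \cite[Sections 5 and 6]{T}.

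\subsection{The pair $(\Sym_{2n},\Hyp_n)$ and the center of the symmetric group algebra}

Consider the pairs $(\Sym_{2n},\Hyp_n)$ and $(\Sym_n\times\Sym_n,\diag(\Sym_n))$. In the second, the double-class of $(u,v)$ corresponds to the conjugacy class of $uv^{-1}$, and the numbers $c_{1,2}^3(n)/n!$ are the structure coefficients of the center of $\mathbb C[\Sym_n]$.

In both cases, the double-classes are indexed by the partitions $\lambda$ of size at most $n$ with no part equal to $1$. The class indexed by $\lambda$ has $\mathrm k=|\lambda|$ and size $|K_n|^2/(z\,|K_{n-|\lambda|}|)$, see \cite[Sections VII.1 and VII.2]{Mac}. Here $z=z_{2\lambda}$ for the first pair and $z=z_\lambda$ for the second, where $z_\mu$ is the order of the centraliser in $\Sym_{|\mu|}$ of a permutation of cycle-type $\mu$. If $z_i$ is the constant attached to $x_i$, then \eqref{polyform} becomes
\begin{equation}\label{classical}
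\frac{c_{1,2}^3(n)}{|K_n|}=\frac{z_3}{z_1z_2}\sum_{k=\max(k_1,k_2,k_3)}^{k_1+k_2}a(k)\,|\Gamma|^{k-k_3}\,\frac{(n-k_3)!}{(n-k)!}.
\end{equation}
The right-hand side is a polynomial in $n$ of degree at most $k_1+k_2-k_3$. For large $n$, this is the polynomiality property of \cite{T14} and \cite{FH}.

\begin{example}
Take the second pair, with $n\ge4$, $t=(1\,2)$ and $x_1=x_2=(t,1)$. The class of $x_1(h,h)x_2$ corresponds to $t\cdot hth^{-1}$. The set $AhB$ is determined by the partial injection of $\{1,2\}$ into itself which $h$ induces. There are two such injections of rank $2$, four of rank $1$ and one of rank $0$. They have levels $2$, $3$ and $4$, and give the identity, a $3$-cycle and a product of two disjoint transpositions. Write $\mathbf C_\lambda$ for the sum of the permutations of cycle-type $\lambda\cup(1^{n-|\lambda|})$. With $z_1=z_2=2$ and $z_3=1,3,8$, equation \eqref{classical} gives the familiar identity
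$$\mathbf C_{(2)}^2=\frac{n(n-1)}2\,\mathbf C_{\emptyset}+3\,\mathbf C_{(3)}+2\,\mathbf C_{(2,2)}.$$
\end{example}

\begin{thebibliography}{Tou14b}

\bibitem[AC12]{AC} K.~Aker and M.~B.~Can, \emph{Generators of the Hecke algebra of $(S_{2n},B_n)$}, Adv. Math. 231 (2012), 2465--2483.

\bibitem[FH59]{FH} H.~K.~Farahat and G.~Higman, \emph{The centres of symmetric group rings}, Proc. Roy. Soc. London Ser. A 250 (1959), 212--221.

\bibitem[IK01]{IK} V.~Ivanov and S.~Kerov, \emph{The algebra of conjugacy classes in symmetric groups and partial permutations}, J. Math. Sci. 107 (2001), 4212--4230.

\bibitem[Jew75]{Je} R.~I.~Jewett, \emph{Spaces with an abstract convolution of measures}, Adv. Math. 18 (1975), 1--101.

\bibitem[KR21]{KR} A.~S.~Kannan and C.~Ryba, \emph{Stable centres II: Finite classical groups}, arXiv:2112.01467.

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

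\bibitem[May16]{May} R.~May, \emph{Generalized Schur algebras}, arXiv:1601.01711.

\bibitem[M\'el14]{Me} P.-L.~M\'eliot, \emph{Partial isomorphisms over finite fields}, J. Algebraic Combin. 40 (2014), 83--136.

\bibitem[Ner12]{Ne} Yu.~A.~Neretin, \emph{On concentration of convolutions of double cosets at infinite-dimensional limit}, arXiv:1211.6149.

\bibitem[\"Ozd19]{Oz} \c{S}.~\"Ozden, \emph{Stability of the Hecke algebra of wreath products}, arXiv:1910.10480.

\bibitem[Tou14a]{T14} O.~Tout, \emph{Structure coefficients of the Hecke algebra of $(\Sym_{2n},\Hyp_n)$}, Electron. J. Combin. 21(4) (2014), P4.35.

\bibitem[Tou14b]{Tth} O.~Tout, \emph{Polynomialit\'e des coefficients de structure des alg\`ebres de doubles-classes}, PhD thesis, Universit\'e de Bordeaux, 2014, arXiv:1412.2075.

\bibitem[Tou15]{T} O.~Tout, \emph{A general framework for the polynomiality property of the structure coefficients of double-class algebras}, arXiv:1504.01546. All numbering refers to the arXiv text.

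\end{thebibliography}

\end{document}
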